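\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{A short proof for the minimal free resolutions of rank varieties of pairs of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\A}{\mathbb{A}}
\newcommand{\kk}{\Bbbk}
\newcommand{\oo}{\otimes}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Fl}{\operatorname{Flag}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Sym}{\operatorname{Sym}}
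\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\begin{abstract}
An orbit closure of the equioriented $\A_3$ quiver consists of the pairs of matrices $(A,B)$ for which the ranks of $A$, $B$ and $BA$ satisfy given bounds. L\H{o}rincz proved that the Kempf--Lascoux--Weyman complex of a certain desingularization is the minimal free resolution of such a variety, which gives normality and rational singularities, and he determined the minimal generators of the ideal. We give a short proof of all these statements. The cohomology of the desingularization is a direct summand of that of a simpler incidence variety, and the latter is found by counting inversions.
\end{abstract}

\maketitle

\section*{Introduction}

Lascoux \cite{lasc} resolved the ideals of minors of a generic matrix by pushing forward a Koszul complex from a desingularization. His method grew into the Kempf--Lascoux--Weyman (KLW) geometric technique \cite{wey}, which Sutar \cite{sut1,sut2} and L\H{o}rincz--Weyman \cite{lw} applied to quivers. Their papers concern 1-step orbit closures, that is, those defined by the existence of a subrepresentation of a given dimension vector. The smallest quiver that has other orbit closures is the equioriented $\A_3$ quiver.

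This case was settled by L\H{o}rincz \cite{lor}. For every orbit closure he chose a desingularization $Z$ and proved that its KLW complex is the minimal free resolution of the coordinate ring, and that the orbit closure is normal with rational singularities \cite[Theorem 4.1]{lor}. He then found the minimal generators of the ideal \cite[Theorem 4.2]{lor}. The bundles that arise from $Z$ are not semisimple, and their cohomology is estimated in \cite{lor} by means of truncated Schur complexes, the relative Borel--Weil--Bott theorem, the Littlewood--Richardson rule and Durfee squares. The generators require in addition a calculation for hook partitions and a case analysis.

Here we prove both theorems without these tools, and without calculating the cohomology of those bundles. Besides the KLW complex itself, we use Bott's theorem for line bundles and Cauchy's formula. There are two steps. First we study the variety $Z'$ of pairs $(A,B)$ together with a flag $K\subseteq R_2$ in the middle space such that $B(K)=0$ and $\im A\subseteq R_2$. An inequality of a few lines shows that $\cO_{Z'}$ has no higher cohomology and gives the equations of the image of $Z'$. Then we observe that the cohomology of $\cO_Z$ is obtained from that of $\cO_{Z'}$ by discarding certain isotypic components for the group at the source of the quiver. Thus the vanishing and the equations pass from $Z'$ to $Z$. The explicit evaluation of the higher terms of the resolution is a separate problem, for which we refer to \cite[Section 3]{lor}.

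Rational singularities for equioriented quivers of type $\A$ go back to Abeasis--Del Fra--Kraft \cite{afk}. Lakshmibai--Magyar \cite{lm} obtain them, along with the radicality of the ideal of minors, from the theory of Schubert varieties; for other orientations see \cite{bz,kr}. We use none of these results. The closest earlier work besides \cite{lor} is \cite{lw}. The image of $Z'$ is a 1-step orbit closure, so its singularities and equations are covered there, and our Lemma \ref{lem:inv} takes the place of \cite[Lemmas 3.1 and 3.2]{lw}. That paper also writes orbit closures of type $\A$ as intersections of 1-step ones. What we add is that for $\A_3$ the intersection amounts to taking a direct summand, in all cohomological degrees at once. Lemma \ref{lem:inv} is a variant of the Diaconis--Graham inequality between the inversions and the total displacement of a permutation \cite{dg}. Filtering a Koszul complex by line bundles and applying Bott's theorem is an idea of Hesselink \cite{hes}, and incidence varieties similar to $Z'$ were used by Kempf \cite{kempf} for varieties of complexes.

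Sections \ref{sec:prelim} and \ref{sec:klw} set up $Z$ and its complex, and state the classical results that we need. The two steps above are carried out in Section \ref{sec:coho}, and the theorems are deduced in Section \ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

The base field $\kk$ has characteristic $0$. Our statements can be checked after a field extension, so we take $\kk$ algebraically closed. We write $I_s(M)$ for the ideal generated by the $s\times s$ minors of a matrix $M$ (zero if there are none), and $H^i(\cO_Y)$ for $H^i(Y,\cO_Y)$.

\subsection{Quivers}\label{sec:quiv}

Let $V_1,V_2,V_3$ be vector spaces of dimensions $\mathbf d=(d_1,d_2,d_3)$, and put $n=d_2$. The representations of the quiver $1\to 2\to 3$ on these spaces are the points $(A,B)$ of
\[
\Rep=\Hom(V_1,V_2)\times\Hom(V_2,V_3).
\]
The group $\GL(\mathbf d)=\GL(V_1)\times\GL(V_2)\times\GL(V_3)$ acts on $\Rep$ and on its coordinate ring
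\[
S=\Sym(V_1\oo V_2^*)\oo\Sym(V_2\oo V_3^*).
\]
The letters $A,B$ also denote the generic matrices over $S$. By the classification of indecomposables (see \cite{ass}), two pairs lie in the same orbit exactly when they have the same values of $\rank A$, $\rank B$ and $\rank BA$.

Fix $V\in\Rep$ with orbit $O_V$, and let $a,b,c$ be these three ranks for $V$. Put
\[
r=n-b+c.
\]
For $(A,B)\in O_V$ the space $B^{-1}(\im BA)$ has dimension $r$ and contains $\im A$, so $c\le a\le r\le n$. Following \cite{lor}, let $X=\Fl(a,r,V_2)\times\Gr(c,V_3)$, where the numbers are dimensions of subspaces, and let
\[
Z=\{(A,B,\,R_1\subseteq R_2,\,R)\in\Rep\times X \;:\; \im A\subseteq R_1,\ B(R_2)\subseteq R\}.
\]
We recall the argument for \cite[Proposition 1.1]{lor}.

\begin{prop}\label{prop:desing}
The projection $q:Z\to\Rep$ has image $\ol O_V$ and is a desingularization of it.
\end{prop}

\begin{proof}
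The map $q$ is proper, and $Z$ is smooth and irreducible, being a vector bundle over $X$. On $Z$ the three ranks are at most $a,b,c$, so $q^{-1}(O_V)$ is open. Over $O_V$ the map $q$ has the inverse $R_1=\im A$, $R=\im BA$, $R_2=B^{-1}(R)$, each choice being forced by dimension.
\end{proof}

\subsection{Borel--Weil--Bott Theorem}

Let $0=\cW_0\subset\dots\subset\cW_n$ be the tautological flag on the variety $\Fl(V_2)$ of complete flags, and let $\cL_i=\cW_i/\cW_{i-1}$. For $\gamma\in\mathbb Z^n$ put
\[
\cL^\gamma=\cL_1^{\gamma_1}\oo\dots\oo\cL_n^{\gamma_n},\qquad |\gamma|=\sum_i|\gamma_i|,\qquad y_i=i+\gamma_i.
\]
Call $\gamma$ \emph{regular} if $y_1,\dots,y_n$ are distinct. In that case let $N(\gamma)$ be the number of \emph{inversions}, that is, of pairs $i<j$ with $y_i>y_j$. We need the following part of Bott's theorem (\cite{bott}, or \cite[Section 4.1]{wey}, where the entries of a weight are listed in the opposite order).

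\begin{theorem}\label{thm:bott}
We have $H^k(\Fl(V_2),\cL^\gamma)=0$ unless $\gamma$ is regular and $k=N(\gamma)$. If $(y_1,\dots,y_n)$ is a permutation of $(1,\dots,n)$, then $\GL(V_2)$ acts trivially on this group.
\end{theorem}

\subsection{Cauchy's formula}

Let $M$ be a direct sum of Schur modules $\Sch_\lambda V_1$. Denote by $M_{>a}$ the sum of its isotypic components for which $\lambda$ has more than $a$ rows, and put $M_{\le a}=M/M_{>a}$. By complete reducibility, the functor $M\mapsto M_{\le a}$ is exact.

For vector spaces $E,E'$, Cauchy's formula \cite[Section 2.3]{wey} is the multiplicity-free decomposition
\begin{equation}\label{eq:cauchy}
\kk[\Hom(E,E')]=\bigoplus_\lambda \Sch_\lambda E\oo\Sch_\lambda E'^*.
\end{equation}
The summand of $\lambda$ is generated by the product of the leading principal minors whose sizes are the column lengths of $\lambda$ (see \cite{dep}). This product lies in the ideal $I_{a+1}$ of the generic matrix if $\lambda$ has more than $a$ rows, and is non-zero at some matrix of rank at most $a$ otherwise. This gives the well-known equality
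\begin{equation}\label{eq:rows}
\kk[\Hom(V_1,E')]_{>a}=I_{a+1}.
\end{equation}

\section{The KLW geometric technique}\label{sec:klw}

The general construction is as follows \cite[Theorem 5.1.2 and Section 5.4]{wey}.

\begin{theorem}\label{thm:klw}
Let $P$ be a smooth projective variety, $Y$ the total space of a subbundle of the trivial bundle $\Rep\times P$, and $\zeta$ the dual of the quotient bundle. The graded free modules
\[
F_i(Y)=\bigoplus_{k\ge0}H^k(P,\bw^{i+k}\zeta)\oo S(-i-k),\qquad i\in\mathbb Z,
\]
form a minimal complex, and $H_{-i}(F_\bullet(Y))\cong H^i(\cO_Y)$ as graded $S$-modules for all $i\in\mathbb Z$. If $\GL(\mathbf d)$ acts on $P$ and preserves $Y$, the complex can be chosen equivariant.
\end{theorem}

Minimal means that the differentials have entries in the homogeneous maximal ideal. We denote tautological bundles by script letters. The complex of \cite{lor} is $F_\bullet=F_\bullet(Z)$, with terms
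\begin{equation}\label{eq:F}
F_i=\bigoplus_{k\ge0}H^k(X,\bw^{i+k}\xi)\oo S(-i-k),\qquad
\xi=V_1\oo(V_2/\cR_1)^*\,\oplus\,\cR_2\oo(V_3/\cR)^*.
\end{equation}
To see that it resolves $\kk[\ol O_V]$ we only have to know its homology, which is the cohomology of $\cO_Z$.

\section{Cohomology of the incidence varieties}\label{sec:coho}

\subsection{Counting inversions}

\begin{lemma}\label{lem:inv}
If $\gamma$ is regular, then it has at most $|\gamma|-N(\gamma)$ positive entries, and at most $|\gamma|-N(\gamma)$ negative entries.
\end{lemma}

\begin{proof}
An inversion $(i,j)$ satisfies either $i<j<y_i$ or $y_j<y_i\le j$. For a given $i$ there are at most $\max(\gamma_i-1,0)$ inversions of the first kind. For a given $j$ there are at most $\max(-\gamma_j,0)$ of the second kind, because $y_i$ determines $i$. These bounds add up to $|\gamma|$ minus the number of positive entries. For the second claim replace $\gamma$ by $(-\gamma_n,\dots,-\gamma_1)$, which is regular with the same number of inversions.
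\end{proof}

\subsection{An auxiliary variety}

In this subsection only, the dimensions $d_1,n,d_3\geq 0$ and the integers $0\le m\le r\le n$ are arbitrary. Let
\[
Z'=\{(A,B,\,K\subseteq R_2)\in\Rep\times\Fl(m,r,V_2)\;:\;\im A\subseteq R_2,\ B(K)=0\}.
\]

\begin{prop}\label{prop:aux}
We have $H^i(\cO_{Z'})=0$ for $i>0$, and the pullback $S\to H^0(\cO_{Z'})$ is surjective with kernel
\[
J=I_{r+1}(A)+I_{n-m+1}(B)+I_{r-m+1}(BA).
\]
\end{prop}

\begin{proof}
We apply Theorem \ref{thm:klw} to $Z'$, for which $\zeta=V_1\oo(V_2/\cR_2)^*\oplus\cK\oo V_3^*$. The map $\Fl(V_2)\to\Fl(m,r,V_2)$ is a tower of projective bundles, so we may compute cohomology on $\Fl(V_2)$. There $\zeta$ is filtered by the bundles $V_1\oo\cL_j^{-1}$ for $j>r$ and $\cL_i\oo V_3^*$ for $i\le m$. No index occurs twice, since $m\le r$. Hence $\bw^t\zeta$ has an equivariant filtration with quotients
\begin{equation}\label{eq:quot}
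\Bigl(\bigotimes_{j>r}\bw^{-\gamma_j}V_1\Bigr)\oo\cL^\gamma\oo\Bigl(\bigotimes_{i\le m}\bw^{\gamma_i}V_3^*\Bigr),\qquad |\gamma|=t,
\end{equation}
where the positive entries of $\gamma$ are in positions $i\le m$ and the negative ones in positions $j>r$.

By Lemma \ref{lem:inv}, $N(\gamma)<|\gamma|$ for every regular $\gamma\ne0$. So Theorem \ref{thm:bott} gives $H^k(\bw^t\zeta)=0$ for $k\ge t$, except for $H^0(\bw^0\zeta)=\kk$. In other words, $F_i(Z')=0$ for $i<0$ and $F_0(Z')=S$. This proves the vanishing and the surjectivity.

The kernel contains $J$, because on $Z'$ the maps $A$, $B$ and $BA$ factor through $R_2$, $V_2/K$ and $R_2/K$. On the other hand the kernel is the image of $F_1(Z')$. It is therefore generated by irreducible representations $M\subset S$, each of which occurs in the cohomology of a bundle \eqref{eq:quot} with $\gamma$ regular and $N(\gamma)=|\gamma|-1$. We show that $M\subset J$.

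By Lemma \ref{lem:inv}, $\gamma$ has at most one negative entry $\gamma_j=-u$ and at most one positive entry $\gamma_i=v$; we put $u=0$ or $v=0$ if the entry is absent. By \eqref{eq:quot} and \eqref{eq:cauchy},
\begin{equation}\label{eq:M}
M\subseteq(\bw^uV_1\oo\bw^uV_2^*)\oo(\bw^vV_2\oo\bw^vV_3^*),
\end{equation}
which is the span of the products of a $u\times u$ minor of $A$ and a $v\times v$ minor of $B$. If $u>r$ or $v>n-m$, we are done. Otherwise all of $y_1,\dots,y_n$ lie between $1$ and $n$. They then form a non-trivial permutation that moves at most two letters, so both entries are present and the permutation exchanges $i$ and $j$. Thus $u=v=j-i>r-m$, and $\GL(V_2)$ acts trivially on $M$ by Theorem \ref{thm:bott}. By Schur's lemma, the invariants of $\bw^uV_2^*\oo\bw^uV_2$ are the multiples of the identity. So the $\GL(V_2)$-invariants on the right of \eqref{eq:M} are spanned by the entries of $\bw^uB\circ\bw^uA=\bw^u(BA)$, and these lie in $J$.
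\end{proof}

The cases $V_3=0$, $m=0$ and $V_1=0$, $r=n$ give a classical fact about a single matrix (compare \cite[Section 6.1]{wey}).

\begin{cor}\label{cor:det}
Let $D$ be one of the varieties
\begin{align*}
D^{\mathrm{im}}_s(E,E')&=\{(\phi,R)\in\Hom(E,E')\times\Gr(s,E')\;:\;\im\phi\subseteq R\},\\
D^{\mathrm{ker}}_s(E,E')&=\{(\phi,K)\in\Hom(E,E')\times\Gr(\dim E-s,E)\;:\;\phi(K)=0\},
\end{align*}
where $0\le s\le\dim E'$, respectively $0\le s\le\dim E$. Then $H^i(\cO_D)=0$ for $i>0$, and $H^0(\cO_D)=\kk[\Hom(E,E')]/I_{s+1}$.
\end{cor}

\subsection{Passing to a direct summand}

We return to the notation of Section \ref{sec:quiv}, and form $Z'$ with $r=n-b+c$ and $m=n-b$. Thus $r-m=c$.

\begin{prop}\label{prop:summand}
For every $i$ we have $H^i(\cO_Z)\cong H^i(\cO_{Z'})_{\le a}$. For $i=0$ the isomorphism commutes with the pullback maps from $S$.
\end{prop}

\begin{proof}
Both $Z$ and $Z'$ map to the vector bundle $T=\{(A,B,R_2):\im A\subseteq R_2\}$ over $\Gr(r,V_2)$. Let $U\subseteq\Gr(r,V_2)$ be an affine open set over which the inclusion $\cR_2\subseteq V_2$ is isomorphic to the constant inclusion $\kk^r\subseteq\kk^r\oplus\kk^{n-r}$. With $U'=U\times\Hom(\kk^{n-r},V_3)$, the preimages of $U$ are
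\[
\begin{array}{lclclcl}
T_U&=&\Hom(V_1,\kk^r)&\times&\Hom(\kk^r,V_3)&\times&U',\\[2pt]
Z'_U&=&\Hom(V_1,\kk^r)&\times&D^{\mathrm{ker}}_c(\kk^r,V_3)&\times&U',\\[2pt]
Z_U&=&D^{\mathrm{im}}_a(V_1,\kk^r)&\times&D^{\mathrm{im}}_c(\kk^r,V_3)&\times&U',
\end{array}
\]
and $\GL(V_1)$ acts on the first factors only. By Corollary \ref{cor:det} and the K\"unneth formula, $\cO_{Z'_U}$ and $\cO_{Z_U}$ have no higher cohomology, and their rings of sections are quotients of $\kk[T_U]$. The middle factors contribute the same ring to both. The first factors contribute $\kk[\Hom(V_1,\kk^r)]$ and its quotient by $I_{a+1}$. Hence, by \eqref{eq:rows},
\[
H^0(\cO_{Z_U})=H^0(\cO_{Z'_U})_{\le a}.
\]
This is an equality of quotients of $\kk[T_U]$. So it does not depend on the trivialization, and it commutes with shrinking $U$ and with the maps from $S$.

Cover $\Gr(r,V_2)$ by finitely many such sets $U$. Their intersections are of the same kind, so the \v{C}ech complexes of the covers $\{Z_U\}$ and $\{Z'_U\}$ compute the cohomology of $\cO_Z$ and $\cO_{Z'}$. The first complex is obtained from the second by the exact functor $M\mapsto M_{\le a}$, and the claim follows.
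\end{proof}

\section{Applications to the orbit closures}\label{sec:appl}

We can now prove \cite[Theorems 4.1 and 4.2]{lor}. Recall that $V$ is any representation of the equioriented $\A_3$ quiver and that $a,b,c$ are its ranks.

\begin{theorem}\label{thm:main}
The complex $F_\bullet$ of \eqref{eq:F} is the equivariant minimal free resolution of $\kk[\ol O_V]$ over $S$. Moreover, $\ol O_V$ is normal and has rational singularities, and its ideal is
\[
I=I_{a+1}(A)+I_{b+1}(B)+I_{c+1}(BA).
\]
\end{theorem}

\begin{proof}
By Propositions \ref{prop:aux} and \ref{prop:summand} we have $H^i(\cO_Z)=0$ for $i>0$, and $q^*:S\to H^0(\cO_Z)$ is surjective with kernel $J+S_{>a}$. Now $S_{>a}=I_{a+1}(A)$ by \eqref{eq:rows}, and $a\le r$, so this kernel is $I$. Since $q(Z)=\ol O_V$, the kernel is also the ideal of $\ol O_V$.

As $\ol O_V$ is affine, the desingularization $q$ thus satisfies $q_*\cO_Z=\cO_{\ol O_V}$ and $R^iq_*\cO_Z=0$ for $i>0$. This says that $\ol O_V$ is normal with rational singularities. By Theorem \ref{thm:klw}, the only homology of $F_\bullet$ is $S/I$, in degree $0$. The lowest non-zero term of a bounded minimal complex has non-zero homology, by Nakayama's lemma. Hence $F_i=0$ for $i<0$, and $F_\bullet$ is the minimal free resolution of $S/I$.
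\end{proof}

\begin{theorem}\label{thm:gens}
A minimal system of generators for the ideal of $\ol O_V$ consists of the minors of size $a+1$ of $A$, the minors of size $b+1$ of $B$ and, if $c<\min\{a,b\}$, the minors of size $c+1$ of $BA$.
\end{theorem}

\begin{proof}
The listed minors generate by Theorem \ref{thm:main}. Indeed, if $c=\min\{a,b\}$ the third family is not needed, since $I_{c+1}(BA)\subseteq I_{c+1}(A)\cap I_{c+1}(B)$ by the Cauchy--Binet formula.

In the entries of $A$ and $B$, the three families have bidegrees $(a+1,0)$, $(0,b+1)$ and $(c+1,c+1)$. The bidegrees of the listed families are pairwise incomparable, so a redundant generator would be a $\kk$-linear combination of the others in its own family. But the minors in one family are non-zero (for $BA$ because $c+1\le a\le n$), and they have distinct weights for the diagonal torus of $\GL(\mathbf d)$. They are therefore linearly independent.
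\end{proof}

\end{document}
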